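\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\def\C{\mathbb C}
\def\p{\partial}
\def\e{\varepsilon}
\def\G{\Gamma}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\N{\mathcal N}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Bloch wave solutions and Krichever's characterization of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Krichever's theorem that the formal Calogero-Moser equations for the zeros of $\theta(Ux+Vy+Z)$ single out the Jacobians among indecomposable principally polarized abelian varieties. The main obstacle in the earlier proofs, the $U$-invariant part of the theta-divisor, is overcome by unique factorization in the local rings of a ring of formal power series.
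\end{abstract}

\section{Introduction}

Let $X=\C^g/\Lambda$ be an indecomposable principally polarized abelian variety with Riemann theta-function $\theta$ and theta-divisor $\Theta$. The Riemann-Schottky problem asks how to decide whether $X$ is the Jacobian of a curve. Confirming a conjecture of Novikov, Shiota (\cite{shiota}) showed that this happens exactly when $u=-2\p_x^2\ln\theta(Ux+Vy+Wt+Z)$ solves the Kadomtsev-Petviashvili (KP) equation
\begin{equation}\label{kp}
3u_{yy}=(4u_t+6uu_x-u_{xxx})_x
\end{equation}
for some vectors $U\neq0,V,W$. Krichever (\cite{kr}) then found that (\ref{kp}) can be replaced by one half of its Lax pair,
\begin{equation}\label{lax}
(\p_y-\p_x^2+u)\,\psi=0 .
\end{equation}

\begin{theo}[\cite{kr}]\label{t1}
For $X$ to be a Jacobian it is necessary and sufficient that, for some vectors $U\neq0,V,A$ and numbers $p,E$, the functions
\begin{equation}\label{upsi}
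u=-2\p_x^2\ln\theta(Ux+Vy+Z),\qquad
\psi=\frac{\theta(A+Ux+Vy+Z)}{\theta(Ux+Vy+Z)}\,e^{px+Ey}
\end{equation}
satisfy (\ref{lax}) identically in $Z$.
\end{theo}

Geometrically, this is the case of Welters' trisecant conjecture (\cite{wel}) in which the trisecant of the Kummer variety degenerates to a flex; see \cite{akm}.

The main result of \cite{kr} is stronger and involves only the zeros of $\tau(x,y)=\theta(Ux+Vy+Z)$. Its hypothesis is
\begin{equation}\label{rr}
\res_x\left(\p_y^2\ln\tau+2(\p_x^2\ln\tau)^2\right)=0 .
\end{equation}
At a simple zero $x_i(y)$ we have $u=2(x-x_i)^{-2}+v_i+w_i(x-x_i)+\cdots$, and (\ref{rr}) becomes the {\it formal Calogero-Moser equation} $\ddot x_i=2w_i$. For functions on $\C^g$ we denote the derivative $\p_U$ by a prime and $\p_V$ by a dot. Multiplying $\ddot x_i=2w_i$ by $-(\theta')^3$ gives
\begin{equation}\label{cm}
\ddot\theta\,(\theta')^2-2\dot\theta'\,\dot\theta\,\theta'+\theta''\,\dot\theta^2
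=\theta''''(\theta')^2-2\theta'''\theta''\theta'+(\theta'')^3
\quad\text{on }\Theta .
\end{equation}
Conversely, (\ref{cm}) gives (\ref{rr}) at multiple zeros too, since a contour integral is continuous in $Z$ and all the zeros are simple for a dense set of $Z$. One has only to exclude the {\it singular locus}
\[
\Sigma=\{Z\in X:\ Z+\C U\subset\Theta\}.
\]

\begin{theo}[\cite{kr}]\label{t2}
For $X$ to be a Jacobian it is necessary and sufficient that (\ref{cm}) hold for some vectors $U\neq0,V$ or, equivalently, that (\ref{rr}) hold for such vectors and all $Z\notin\Sigma$.
\end{theo}

Two integrations of (\ref{kp}) in $x$ give (\ref{rr}), so Theorem \ref{t2} contains the hard direction of Shiota's theorem. The purpose of this paper is to prove Theorems \ref{t1} and \ref{t2} from textbook facts.

The difficulty lies in $\Sigma$. A wave solution of (\ref{lax}) is built by repeated integration along $U$, and this gives no information on the lines that lie in $\Theta$. For the KP equation the problem was overcome in \cite{shiota} (see also \cite{ac2}). For flexes it was first treated under additional hypotheses (\cite{mar,akm}). The proof in \cite{kr}, of which \cite{gx} is a recent exposition, passes through pseudo-differential operators, rings of commuting differential operators, torsion-free sheaves on a possibly singular spectral curve, and Sato's $\tau$-function. The algebro-geometric approach of Arbarello, Codogni and Pareschi (\cite{acp}) reduces flexes to the KP equation. It relies on the Ein-Lazarsfeld theorem (\cite{el}) and on the generic reducedness of base loci in codimension two. The latter was recently established by Huang and Jiang (\cite{hj}; see also \cite{mp}) as a consequence of their solution of the hyperelliptic Schottky problem.

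We use none of these tools. Let $Y$ be the abelian subvariety generated by $\C U$. The restriction of (\ref{lax}) to $\Theta$ is {\it linear over the functions on $X/Y$}, and it makes sense over $\Sigma$ as well as elsewhere. Its formal solutions form the kernel of a finite matrix over a regular ring. This kernel has rank one, so it is locally free. Hence a normalized solution can fail to exist only along a divisor. As $\Sigma$ has codimension at least two, it exists everywhere. This argument, Lemma \ref{key}, is the new point of the paper.

The other steps adapt known ideas, and all of them are proved below. The computation with Laurent series comes from \cite{akm,kr}, and the use of quasi-periodicity along $Y$ from \cite{shiota,kr}. When $Y$ is an elliptic curve, our linear system is essentially the eigenvalue problem for the Lax matrix of \cite{kr80}. The construction of a formal curve of flexes term by term, by restriction to $\Theta$, is the method of Arbarello and De Concini (\cite{ac1,ac2}). The passage from a curve of flexes to a Jacobian is the criterion of Gunning and Welters (\cite{gun,wel}). We derive it directly from a Wronskian identity, which is a degenerate form of Fay's formula (\cite{fay}).

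In Section 2 we construct the wave solutions and extend them across $\Sigma$. In Section 3 we obtain from them a curve in $X$ and show that $X$ is its Jacobian.

\section{Bloch wave solutions}

Put $L=\O(\Theta)$ and $\theta_A(z)=\theta(z+A)$, and let $L_A$ be the translate of $L$ that has $\theta_A$ as a section. We regard sections as functions on $\C^g$, and use the same letter for a subset of $X$ and its preimage in $\C^g$. The following facts are standard (\cite{bl}). Since $X$ is indecomposable, $\Theta$ is reduced and irreducible. The map $\varphi_L:A\mapsto L_A\otimes L^{-1}$ is an isomorphism $X\to\Pic^0(X)$, and $H^0(X,L_A)=\C\theta_A$. In particular, neither $\theta_A$ with $A\notin\Lambda$ nor $\p_b\theta$ with $b\neq0$ vanishes identically on $\Theta$. Thus the set $\Theta_1=\{\theta=\theta'=0\}$, which contains $\Sigma$, has codimension at least two in $X$.

Let $u=-2(\ln\theta)''$ and $H=\p_V-\p_U^2+u$. For any function $\sigma$ and constant $p$,
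\begin{equation}\label{bil}
\theta^2\,(H-2p\,\p_U)\frac{\sigma}{\theta}
=2\theta'(\sigma'+p\sigma)-(\dot\theta+\theta'')\sigma
+\theta\,(\dot\sigma-\sigma''-2p\sigma').
\end{equation}

Choose linear coordinates $(x,\zeta)\in\C\times\C^{g-1}$ in which $\p_U=\p_x$. Near a point of $\Theta\setminus\Theta_1$ the divisor has an equation $s=x-q(\zeta)=0$. We expand functions in powers of $s$ with coefficients depending on $\zeta$, and call the coefficient of $s^{-1}$ the residue. Put $\nu=-\dot s$, which is a function of $\zeta$, and write $u=2s^{-2}+v+ws+\cdots$. The zero $x_i(y)$ has velocity $\nu$ and acceleration $\dot\nu$, so (\ref{cm}) means $\dot\nu=2w$.

Let $c=c(\zeta)$ and $\tilde v=v-c$. If $\phi=\alpha s^{-1}+\beta+\gamma s+\cdots$, then $(H-c)\phi=h_2s^{-2}+h_1s^{-1}+h_0+\cdots$, where
\[
h_2=\nu\alpha+2\beta,\qquad
h_1=\dot\alpha+\tilde v\alpha+2\gamma,\qquad
h_0=\dot\beta-\nu\gamma+\tilde v\beta+w\alpha .
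\]
These expressions satisfy the identity
\begin{equation}\label{id}
\dot h_2+\tilde vh_2-\nu h_1-2h_0=(\dot\nu-2w)\,\alpha .
\end{equation}
Let $\e$ be a formal variable, and put $\N=\e H-2\p_U$.

\begin{lem}[cf.\ \cite{akm,kr}]\label{local}
(i) If the functions (\ref{upsi}) satisfy (\ref{lax}), then (\ref{cm}) holds.

(ii) Assume (\ref{cm}). Let $\phi$ and $c$ be power series in $\e$ with coefficients as above. If $(\N-\e c)\phi=\e^nf+O(\e^{n+1})$ with $n\geq1$, then $f$ has zero residue.
\end{lem}

\begin{proof}
(i) We have $(H-c)\phi=2p\phi'$ for $\phi=\theta_A/\theta$ and $c=p^2-E$. Here $A\notin\Lambda$, since otherwise $\phi$ would be an exponential and $u$ a constant. Hence $\alpha\not\equiv0$. The equation gives $(h_2,h_1,h_0)=2p\,(-\alpha,0,\gamma)$, so the left side of (\ref{id}) is $-2ph_1=0$.

(ii) Now $\e\,(h_2,h_1,h_0)=2(-\alpha,0,\gamma)+O(\e^n)$. Multiplying (\ref{id}) by $\e$, we get $-2h_1=O(\e^n)$. The residue of $(\N-\e c)\phi$ is $\e h_1$, so it is $O(\e^{n+1})$.
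\end{proof}

Let $Y\neq0$ be an abelian subvariety of $X$ and $\pi:X\to\bar X=X/Y$ the projection. The letter $S$ will always denote a nonempty affine Zariski open subset of $\bar X$, and $X_S=\pi^{-1}(S)$. Regular functions on $X_S$ are constant on the fibers, so $\O(X_S)=\O(S)$. As $L$ is ample on the fibers, the sheaves $\E_m=\pi_*L^m$, $m\geq1$, are vector bundles, and $\pi(\Theta)=\bar X$.

\begin{lem}\label{lift}
Every regular section of $L$ on $\Theta\cap X_S$ is the restriction of $\sigma+\p_b\theta$ for some $\sigma\in\E_1(S)$ and a unique regular map $b:S\to\Lie Y$. In particular, for $Y=X$, every section of $L|_\Theta$ is $\p_b\theta$ with $b\in\C^g$.
\end{lem}

\begin{proof}
The sequence $0\to\O\to L\to L|_\Theta\to0$ gives an exact sequence
\[
\E_1(S)\longrightarrow H^0(\Theta\cap X_S,L)\stackrel{\delta}{\longrightarrow}H^0(S,R^1\pi_*\O).
\]
The rule $b\mapsto\delta(\p_b\theta)$ defines a map of vector bundles $\Lie Y\otimes\O\to R^1\pi_*\O$. At the point $\pi(z)$ it is the differential $\Lie Y\to H^1(Y,\O)$ of the isogeny $Y\to\Pic^0(Y)$ given by the ample bundle $L_z|_Y$. So it is an isomorphism, and the assertion follows.
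\end{proof}

From now until Lemma \ref{conv} we assume (\ref{cm}), and we take for $Y$ the Zariski closure of $\C U$ in $X$. Then $\Sigma=\{z:z+Y\subset\Theta\}$ is the preimage of a closed set $\bar\Sigma\subset\bar X$ of codimension at least two.

\begin{lem}\label{int}
Let $S\cap\bar\Sigma=\emptyset$, and let $f\in\theta^{-2}\E_2(S)$ have zero residue along $\Theta\setminus\Theta_1$. Then
\begin{equation}\label{prim}
f=2\left(\frac{\sigma+\p_b\theta}{\theta}\right)'+e
\end{equation}
for some $\sigma\in\E_1(S)$, $e\in\O(S)$ and a regular map $b:S\to\Lie Y$.
\end{lem}

\begin{proof}
Any point of $X_S$ lies outside $\Sigma$, so it has a polydisc neighborhood containing a slice $x=x_0$ on which $\theta\neq0$. In this polydisc put $F=\frac12\int_{x_0}^xf\,dx$, along paths avoiding $\Theta$. The integral over a closed path vanishes for $\zeta$ outside the projection of $\Theta_1$. This projection has measure zero, so by continuity the integral vanishes for all $\zeta$. Hence $F$ is single-valued and holomorphic off $\Theta$. It has at most a simple pole along $\Theta\setminus\Theta_1$. Thus $\eta=\theta F$ is holomorphic off $\Theta_1$, and therefore in the whole polydisc.

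From $f=2(\eta/\theta)'$ we get $\theta^2f=-2\theta'\eta$ on $\Theta$. Divisibility in the analytic local rings of $\Theta$ implies divisibility in the algebraic ones, so $-\theta^2f/(2\theta')$ is a regular section of $L$ on $\Theta\cap X_S$. Write it as $\sigma+\p_b\theta$ by Lemma \ref{lift}. Each local function $(\eta-\sigma-\p_b\theta)/\theta$ is then holomorphic. So the rational function $e$ defined by (\ref{prim}) has no poles on $X_S$.
\end{proof}

We next describe the space in which the wave solutions will be sought. Put $R_S=\O(S)[[\e]]$, and fix a formal vector $a\in\e\,(\Lie Y)[[\e]]$. A {\it Bloch series} is a series
\[
\phi=\exp(\p_a\ln\theta)\sum_{j\geq0}r_j\e^j,\qquad r_j\in\C(X).
\]
Its first nonzero coefficient is a rational function on $X$, and a lattice shift multiplies it by a constant series. We call $\phi$ {\it normalized} if $\phi=1+O(\e)$. The derivatives of $\ln\theta$ of order at least two are rational. So derivatives of Bloch series are Bloch series and, by Taylor's formula for $\ln\theta$, so is $(\theta_{a/m}/\theta)^m$.

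Let $\B_m(S)$ be the $R_S$-module of Bloch series $\phi$ such that the coefficients of $\theta^m\phi$ are holomorphic on $X_S$. Formal shifts along $Y$ do not change functions on $S$. Therefore
\begin{equation}\label{iso}
R_S\otimes_{\O(S)}\E_m(S)=\E_m(S)[[\e]]\longrightarrow\B_m(S),\qquad
\sigma\longmapsto\frac{\sigma(z+a/m)}{\theta(z)^m},
\end{equation}
is an isomorphism of $R_S$-modules, with inverse $\phi\mapsto(\theta^m\phi)(z-a/m)$. In particular, $\B_m(S)$ is finitely generated and projective.

By (\ref{bil}), $\N$ maps $\B_1(S)$ to $\B_2(S)$. For $\rho\in R_S$ we have $\N(\rho\phi)=\rho\N\phi+\e\dot\rho\,\phi$, and the last term lies in $\B_1(S)$. Hence $\N$ induces an {\it $R_S$-linear} map
\[
T=T_S:\ \B_1(S)\longrightarrow\B_2(S)/\B_1(S).
\]
We identify the class of $\chi\in\B_2(S)$ with $(\theta^2\chi)|_\Theta$. A nonzero function on $S$ does not vanish identically on $\Theta$, so a look at leading coefficients shows that the target of $T$ is torsion-free.

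If $\phi=\e^j\xi+O(\e^{j+1})$ lies in $\B_1(S)$, then
\begin{equation}\label{lead}
T\phi=2\e^j\,\theta'\cdot(\theta\xi)|_\Theta+O(\e^{j+1}).
\end{equation}
Thus $T\phi=O(\e^{j+1})$ only if $\xi$ has no pole, that is, only if $\xi\in\O(S)$.

\begin{lem}\label{uniq}
Let $\phi,\tilde\phi\in\B_1(S)$, with $\phi$ normalized. If $T\phi$ and $T\tilde\phi$ are $O(\e^n)$, then $\tilde\phi=\rho\phi+O(\e^n)$ for some $\rho\in R_S$. If $T\phi=0$, then $\ker T_S=R_S\,\phi$.
\end{lem}

\begin{proof}
If $\tilde\phi-\rho\phi=\e^j\xi+\cdots$ with $j<n$, then $\xi\in\O(S)$ by (\ref{lead}). Add $\e^j\xi$ to $\rho$ and repeat. The second statement is the case $n=\infty$.
\end{proof}

\begin{lem}\label{exist}
The vector $a$ can be chosen so that, for every $S$ disjoint from $\bar\Sigma$, there are a normalized $\phi\in\B_1(S)$ and a series $c\in R_S$ with $\N\phi=\e c\,\phi$. In particular, $T\phi=0$.
\end{lem}

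In other words, $e^{x/\e+y/\e^2}\phi(Ux+Vy+Z)$ is a wave solution of (\ref{lax}) with the potential $u-c$.

\begin{proof}
We use induction on $n\geq1$, for all such $S$ at once. Suppose that we have a vector $a$ independent of $S$ and, for each $S$, series $c\in R_S$ and $\sigma=\theta+O(\e)\in\E_1(S)[[\e]]$ such that $\phi=\sigma(z+a)/\theta(z)$ satisfies
\begin{equation}\label{step}
(\N-\e c)\phi=\e^nf+O(\e^{n+1}).
\end{equation}
For $n=1$ take $a=0$, $c=0$, $\sigma=\theta$. The left side lies in $\B_2(S)$, so $f\in\theta^{-2}\E_2(S)$. By Lemmas \ref{local}(ii) and \ref{int},
\[
f=2\left(\frac{\sigma_n+\p_b\theta}{\theta}\right)'+e,
\qquad\text{whence}\qquad
T\phi=-2\e^n\theta'\cdot(\sigma_n+\p_b\theta)|_\Theta+O(\e^{n+1}).
\]

We claim that $b$ is constant and independent of $S$. Mark by a tilde the objects attached to a second open set $\tilde S$. Over $S\cap\tilde S$, Lemma \ref{uniq} gives $\tilde\phi=\rho\phi+\e^n\xi+\cdots$ with $\rho=1+O(\e)$ and $\theta\xi\in\E_1(S\cap\tilde S)$. Applying $T$ and using (\ref{lead}), we find
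\[
\tilde\sigma_n+\p_{\tilde b}\theta=(\sigma_n-\theta\xi)+\p_b\theta\quad\text{on }\Theta .
\]
Hence $\tilde b=b$ by Lemma \ref{lift}. So $b$ is regular on all of $\bar X\setminus\bar\Sigma$. It extends across $\bar\Sigma$, which has codimension at least two, and is therefore constant.

Now replace $a,\sigma,c$ by $a+\e^nb$, $\sigma+\e^n\sigma_n$, $c+\e^{n-1}e$. This adds $\e^n(\sigma_n+\p_b\theta)/\theta+O(\e^{n+1})$ to $\phi$ and cancels the term $\e^nf$ in (\ref{step}). The $\e$-adic limit of these approximations is the required solution.
\end{proof}

We fix this $a$ and turn to the singular locus. We need three facts from commutative algebra (\cite{mat}, Theorems 8.8, 19.5 and 20.3): an adic completion of a noetherian ring is flat over it, the ring of power series over a regular ring is regular, and a regular local ring has unique factorization.

\begin{lem}\label{key}
For every $S$, whether or not it meets $\bar\Sigma$, the module $K=\ker T_S$ contains a normalized series $\phi_S$.
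\end{lem}

\begin{proof}
Cover $S\setminus\bar\Sigma$ by principal open subsets $S_1$ of $S$. The ring $R_{S_1}$ is the $\e$-adic completion of a localization of $R_S$, so it is flat over $R_S$. By (\ref{iso}), the map $T_{S_1}$ is obtained from $T_S$ by extension of scalars. Lemmas \ref{uniq} and \ref{exist} now give
\begin{equation}\label{flat}
R_{S_1}\otimes_{R_S}K=\ker T_{S_1}=R_{S_1}\,\phi_{S_1},
\end{equation}
with $\phi_{S_1}$ normalized. Hence $K$ has rank one.

Localize at any prime of $R_S$. Then $\B_1(S)$ becomes a free module over a unique factorization domain. Since the target of $T$ is torsion-free, $K$ becomes the set of all vectors of this module that are proportional to a given one. It is generated by such a vector whose coordinates have no common factor. Thus $K$ is locally free of rank one.

By (\ref{lead}), the constant terms of the series in $K$ form an ideal $I\subset\O(S)$. If a series in $K$ has zero constant term, then its quotient by $\e$ also lies in $K$. So $I\cong K/\e K$, and $I$ is locally principal. Its zero set is therefore empty or of pure codimension one. By (\ref{flat}) this set misses every $S_1$, so it lies in $\bar\Sigma$. Hence it is empty, and $1\in I$.
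\end{proof}

\section{The curve of flexes}

In this section we study the pairs $(A,p)$ that satisfy
\begin{equation}\label{flex}
2\theta'(\theta_A'+p\,\theta_A)=(\dot\theta+\theta'')\,\theta_A\quad\text{on }\Theta .
\end{equation}
Such a pair gives a solution of (\ref{lax}) of the form (\ref{upsi}). Indeed, by (\ref{bil}), $\theta\,(H-2p\,\p_U)(\theta_A/\theta)$ is then a holomorphic section of $L_A$. So it equals $c\,\theta_A$ for a constant $c$, and we may take $E=p^2-c$.

\begin{lem}\label{formal}
Equation (\ref{flex}) has a formal solution with $0\neq A(\e)\in\e\,\C^g[[\e]]$ and $p(\e)\in\e^{-1}+\C[[\e]]$.
\end{lem}

\begin{proof}
By Lemma \ref{uniq}, the series $\phi_S$ and $\phi_{\tilde S}$ differ by a unit of $R_{S\cap\tilde S}$. So the equations $\theta\phi_S=0$ define a formal deformation of $\Theta$ in the whole of $X$. We check that it is a translation, that is,
\begin{equation}\label{transl}
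\theta\phi_S=G_S\,\theta_{A},
\end{equation}
where $A=A(\e)$ does not depend on $S$, and $G_S=1+O(\e)$ has coefficients holomorphic on the preimage of $X_S$ in $\C^g$.

Suppose that $\theta\phi_S-G_S\theta_A=\e^n\eta_S+O(\e^{n+1})$. This holds for $n=1$ with $A=0$ and $G_S=1$. A change of $S$ or a lattice shift multiplies $\theta\phi_S$ and $\theta_A$ by holomorphic series whose constant term is the corresponding transition factor of $L$. Hence it multiplies $\eta_S$ by this factor, up to a holomorphic multiple of $\theta$. So the $\eta_S|_\Theta$ form a section of $L|_\Theta$, which equals $\p_b\theta$ by Lemma \ref{lift}. Adding $\e^nb$ to $A$ and $\e^n(\eta_S-\p_b\theta)/\theta$ to $G_S$ raises $n$ by one. This proves (\ref{transl}).

The series $G_S=\phi_S/(\theta_A/\theta)$ has constant multipliers under lattice shifts, and $G_S/G_{\tilde S}$ is annihilated by $\p_U$. So the coefficients of $\kappa=G_S'/G_S$ are holomorphic functions on $X$, hence constants. By (\ref{bil}), the equation $T\phi_S=0$ is now (\ref{flex}) with $p=\e^{-1}+\kappa$. Finally, $A\neq0$, because for $A=0$ equation (\ref{flex}) would say that $(\theta')^2=0$ on $\Theta$.
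\end{proof}

\begin{lem}\label{curve}
There is a complete irreducible curve $C\subset X$ such that every $A\in\C^g$ lying over $C\setminus\{0\}$ satisfies (\ref{flex}) with some $p=p(A)\in\C$.
\end{lem}

\begin{proof}
Let $M$ be the set of $A\in\C^g$ for which the two functions
\[
\theta'\theta_A,\qquad 2\theta'\theta_A'-(\dot\theta+\theta'')\theta_A
\]
are linearly dependent on $\Theta$. It is $\Lambda$-invariant and contains $0$. It is the common zero set of the $2\times2$ determinants formed from the values of these functions at pairs of points of $\Theta$. The determinants are entire in $A$, and they vanish on the series $A(\e)$ of Lemma \ref{formal}.

If $0$ were isolated in $M$, then by the analytic Nullstellensatz a power of each coordinate would lie in the ideal generated by their germs at $0$. This would force $A(\e)=0$. So $M/\Lambda$ has positive dimension. It is projective by Chow's theorem, and hence contains a curve $C$. For $A\notin\Lambda$ the first of the two functions is nonzero, so their linear dependence is (\ref{flex}).
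\end{proof}

Let $\G$ be the normalization of $C$ and $\iota:\G\to X$ the natural map.

\begin{lem}\label{abel}
There is a point $P_0\in\G$ with $\iota(P_0)=0$ such that, for all but finitely many $Q\in\G$,
\begin{equation}\label{div}
\iota^*\left(L_{-\iota(Q)}\otimes L^{-1}\right)\cong\O_\G(Q-P_0).
\end{equation}
\end{lem}

\begin{proof}
For $A,A_1$ over $C\setminus\{0\}$ there is a constant $\mu(A,A_1)$ such that
\begin{equation}\label{wr}
\theta_A\theta_{A_1}'-\theta_{A_1}\theta_A'+\bigl(p(A_1)-p(A)\bigr)\theta_A\theta_{A_1}
=\mu(A,A_1)\,\theta\,\theta_{A+A_1}.
\end{equation}
Indeed, the left side is a section of $L_A\otimes L_{A_1}$. By (\ref{flex}) its product with $\theta'$ vanishes on $\Theta$. So it is divisible by $\theta$, and the quotient is a section of $L_{A+A_1}$.

Let $A$ represent a smooth point $\iota(Q)\neq0$ of $C$, and let $A_1$ be a local lift of $\iota(P)$, where $P\in\G$ varies. Evaluating (\ref{wr}) at $z-A$ with $z\in\Theta$, we obtain
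\begin{equation}\label{ratio}
\frac{\theta(z-A+\iota(P))}{\theta(z+\iota(P))}
=-\frac{\theta(z-A)}{\theta'(z)}\;\mu(A,\iota(P)).
\end{equation}
For $z$ in a dense open subset of $\Theta$, the left side is a nonzero meromorphic section of the degree zero bundle $\iota^*(L_{-A}\otimes L^{-1})$. By (\ref{ratio}) its divisor $D$ does not depend on $z$. So the multiplicity of $D$ at a given point $P$ may be computed with $z$ general for that point.

If $\iota(P)\neq0,\iota(Q)$, then neither the numerator nor the denominator vanishes. At $Q$ the denominator is nonzero, and the numerator has a simple zero, because its derivative is $\p_b\theta(z)$ with $b\neq0$ tangent to $C$. If $\iota(P)=0$, then only the denominator vanishes. Since $\deg D=0$, there is exactly one point $P_0$ of the last kind, and $D=Q-P_0$.
\end{proof}

We can now identify $X$. Let $J$ be the Jacobian of $\G$ and $\A:\G\to J$ the Abel map with base point $P_0$. Then $\iota=j\circ\A$ for a nonzero homomorphism $j:J\to X$. The points $\A(Q)$ generate $J$, so (\ref{div}) says that
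\[
\A^*\circ\varphi_{j^*L}=-\mathrm{id}_J .
\]
The map $\A^*:\Pic^0(J)\to J$ is an isomorphism, and $-(\A^*)^{-1}$ is the canonical principal polarization of $J$ (\cite{bl}, Proposition 11.3.5). Hence $j^*L$ defines this polarization, and $j$ is injective, since $\ker j\subset\ker\varphi_{j^*L}=0$. As $L$ is principal on $j(J)$, the orthogonal complement of $j(J)$ meets it only in $0$. So $X$ is their product as a polarized variety. But $X$ is indecomposable, and therefore $j$ is an isomorphism of principally polarized abelian varieties. Thus (\ref{cm}) implies that $X$ is a Jacobian.

The opposite direction is classical (\cite{kr77}). We include a short argument for completeness.

\begin{lem}\label{conv}
If $X$ is the Jacobian of a curve $\G$, then (\ref{flex}) holds for some $U\neq0,V,A,p$.
\end{lem}

\begin{proof}
Take a local coordinate $\e$ at a point $P_0\in\G$, and define $U\neq0$ and $V$ by the expansion $\A(P)=-U\e-V\e^2/2+\cdots$ of the Abel map. Let $z\in\Theta\setminus\Theta_1$. The function $\theta(z+\A(P)-\A(Q))$ has nonzero differential at $(P_0,P_0)$. By Riemann's theorem (\cite{mum}, Chapter II, Lemma 3.4), its divisor on $\G\times\G$ is the diagonal plus fibers of the two projections. None of these fibers can pass through $(P_0,P_0)$. So the logarithmic derivative of this function in $Q$ at $Q=P_0$,
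\[
m_z(P)=\frac{\theta'(z+\A(P))}{\theta(z+\A(P))}=-\frac1\e+h(z)+O(\e),
\qquad h=\frac{\dot\theta+\theta''}{2\theta'},
\]
has no pole other than $P_0$. Its additive periods do not depend on $z$. Hence the functions $m_z-h(z)$ for two values of $z$ differ by a holomorphic function on $\G$ that vanishes at $P_0$, and so they coincide. Call their common value $-p(P)$. For $P\neq P_0$ and $A=\A(P)$ this gives (\ref{flex}) on $\Theta\setminus\Theta_1$, and by continuity on $\Theta$.
\end{proof}

By Lemma \ref{conv} and the remark after (\ref{flex}), a Jacobian satisfies the condition of Theorem \ref{t1}. By Lemma \ref{local}(i), that condition implies (\ref{cm}). We have shown that (\ref{cm}) forces $X$ to be a Jacobian. This completes the proof of Theorems \ref{t1} and \ref{t2}.

\end{document}
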